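# Averaging at a random time: short proofs of the Kulik–Pilipenko theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulik and Pilipenko proved an averaging principle for fully coupled slow–fast jump diffusions, and found the zero-noise limits of SDEs whose drift is non-Lipschitz on a hyperplane. We give short proofs of all three of their theorems. For averaging, we observe the system from a uniformly distributed time. The limiting fast motion is then automatically stationary, so no convergence to equilibrium is needed. The two zero-noise theorems follow from Itô's formula for three explicit functions of one variable. The printed statements need three corrections, and we show by examples that each is necessary.

## 1. Known results and what is new

The paper [KP] has three main results: selection at a repelling hyperplane (Theorem 2.1), sliding along an attracting hyperplane (Theorem 2.2), and an averaging principle (Theorem 2.3, called there the main statement). Numbering and quoted formulas refer to the arXiv version. The one-dimensional selection problem goes back to Bafico and Baldi [BB]. Pilipenko and Proske [PP] treated drifts with a jump across a hyperplane.

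The proofs in [KP] are the only ones I know at this generality.

* The averaging proof imports moment bounds and polynomial ergodic rates, uniform in the frozen variable. It combines them with a uniform approximation result, cutoff functions and a six-term error decomposition.
* The attracting case is deduced from averaging, after a Dobrushin condition is verified by parabolic regularity, coupling and a support theorem.
* The repelling case uses exit-time asymptotics, a stability estimate after the exit time, and scale functions.

The other standard approach to such averaging theorems is that of Kurtz [K1]. It takes limits of random occupation measures. To identify these limits from uniqueness of the invariant measure, one uses Echeverría's theorem [EK, Theorem 4.9.17].

**What is new.**

1. The averaging principle is reduced to one lemma, which rests on the fact that a uniform law hardly changes under a small shift. We use no ergodic theorem or rate, no random occupation measures and no Echeverría theorem. The Dobrushin condition is weakened to uniqueness of the invariant measure. The Feller assumption and the continuity assumption $\mathbf A_0$ on the averaged coefficients are dropped.
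2. The attracting case is proved directly from one explicit function, without any averaging principle.
3. In the repelling case, one elementary inequality replaces the exit-time asymptotics and the stability estimate.

The shift argument descends from Krylov–Bogoliubov and is related to Kushner's functional occupation measures [Ku]. The function in item 2 is a corrector in the classical sense, and it extends the occupation-time balance of [PP]. The computation of the selection probabilities is essentially that of [BB, KP], and is included in full.

**Corrections.** The convergence of Lévy measures must exclude loss of mass at $0$ and $\infty$, as the proof in [KP] tacitly assumes. The sliding velocity must be changed when the diffusion coefficient jumps across the hyperplane. Convergence to a single sliding path can fail if the limit ODE lacks uniqueness. Section 4, which the proofs do not use, gives the counterexamples.

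We also fix four misprints: the second bound in $\mathbf H_2$ is uniform in $\varepsilon$, the cutoff in the frozen equation is $\rho$, the numerator of $p_\pm$ carries the sign $\pm$, and the limit ODE starts at $x^0$.

Throughout, $K$ denotes constants independent of $\varepsilon$. Tightness is meant along sequences $\varepsilon\to0$.

## 2. The averaging principle

### 2.1 Statement

Let $X_\varepsilon=\tilde X_\varepsilon+\xi_\varepsilon\in\mathbb R^d$ and $Y_\varepsilon\in\mathbb R^k$ be adapted càdlàg processes with

$$
\begin{aligned}
d\tilde X_\varepsilon&=a^\varepsilon dt+\sigma^\varepsilon dB+\int c^\varepsilon(u)\,\big[N(du,dt)-1_{|u|\le\rho}\,\nu^\varepsilon(du)dt\big],\\
dY_\varepsilon&=\varepsilon^{-1}A^\varepsilon dt+\varepsilon^{-1/2}\Sigma^\varepsilon dW+\int C^\varepsilon(z)\,\big[Q(dz,dt)-1_{|z|\le\rho}\,\varepsilon^{-1}\mu^\varepsilon(dz)dt\big].
\end{aligned}
$$

All coefficients are evaluated at $(X_\varepsilon(t-),Y_\varepsilon(t-))$. Relative to a common filtration $(\mathcal F_t)$, the processes $B,W$ are Brownian motions, and $N,Q$ are Poisson measures with intensities $\nu^\varepsilon(du)dt$ and $\varepsilon^{-1}\mu^\varepsilon(dz)dt$. The noises may be dependent, and the probability space may vary with $\varepsilon$. We assume the following.

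* **(H0)** $\xi_\varepsilon\to0$ locally uniformly in probability, $X_\varepsilon(0)\to x^0$ in probability, and $Y_\varepsilon(0)$ is tight.
* **(H1)** $|a^\varepsilon|+|\sigma^\varepsilon|+|\Sigma^\varepsilon|\le K$, $|c^\varepsilon|\le K|u|$, $|C^\varepsilon|\le K|z|$, and $|A^\varepsilon(x,y)|\le K_R$ for $|y|\le R$.
* **(H2)** $\int(|u|^2\wedge1)\,d\nu^\varepsilon\le K$ and $\int(|z|^21_{|z|\le1}+|z|^p1_{|z|>1})\,d\mu^\varepsilon\le K$ for some $p>0$.
* **(H3)** $A^\varepsilon,\Sigma^\varepsilon,C^\varepsilon$ converge locally uniformly (for $z\ne0$) to continuous functions $A,\Sigma,C$.
* **(H4)** $\nu^\varepsilon\to\nu$ and $\mu^\varepsilon\to\mu$ vaguely off the origin. The limits are Lévy measures that do not charge the sphere of radius $\rho$, and no mass is lost:
$$
\lim_{\delta\to0}\limsup_{\varepsilon\to0}\Big(\int_{|u|\le\delta}|u|^2d\nu^\varepsilon+\nu^\varepsilon(|u|>1/\delta)+\int_{|z|\le\delta}|z|^2d\mu^\varepsilon\Big)=0.\tag{1}
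$$
* **(H5)** $A^\varepsilon(x,y)\cdot y\le-c_0|y|^{1+\kappa}$ for $|y|\ge r_0$, where $c_0,\kappa>0$ and $\kappa+p>1$.
* **(F)** For each $x$, the frozen equation
$$dy=A(x,y)d\tau+\Sigma(x,y)dW+\int C(x,y(\tau-),z)\big[Q(dz,d\tau)-1_{|z|\le\rho}\,\mu(dz)d\tau\big],$$
where $Q$ now has intensity $\mu(dz)d\tau$, has a unique weak solution from each point. The solution is Markov, with a kernel $P^x_\tau(y,\cdot)$ that is Borel in $(x,y)$. It has at most one invariant probability measure.

We will see that this invariant measure $\pi^x$ exists and is Borel in $x$. The last hypothesis allows discontinuous slow coefficients.

* **(H6)** There is an open set $O\subset\mathbb R^d\times\mathbb R^k$ on which $a^\varepsilon,\sigma^\varepsilon,c^\varepsilon$ converge locally uniformly (for $u\neq0$) to continuous functions $a,\sigma,c$. Moreover, $\pi^x\{y:(x,y)\in O\}=1$ for every $x$.

Define
$$
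\mathcal L^\varepsilon f(x,y)=a^\varepsilon\cdot\nabla f(x)+\tfrac12\operatorname{tr}\big(\sigma^\varepsilon\sigma^{\varepsilon*}\nabla^2f(x)\big)+\int\big[f(x+c^\varepsilon)-f(x)-1_{|u|\le\rho}\,c^\varepsilon\cdot\nabla f(x)\big]d\nu^\varepsilon .
$$
For functions $g$ of $y$, define $\mathcal G^\varepsilon g(x,y)$ in the same way from $A^\varepsilon,\Sigma^\varepsilon,C^\varepsilon,\mu^\varepsilon$. Let $\mathcal L,\mathcal G$ be the operators with the limiting data, and set $\mathcal Lf=0$ off $O$.

**Theorem 1.** *Under (H0)–(H6) and (F), $X_\varepsilon$ is tight in $D([0,\infty),\mathbb R^d)$. Every limit point starts at $x^0$ and solves the martingale problem for*
$$Lf(x)=\int\mathcal Lf(x,y)\,\pi^x(dy),\qquad f\in C_c^\infty .$$
*If this problem is well posed, $X_\varepsilon$ converges in law to its solution.*

Conditions $\mathbf F_0,\mathbf F_1$ of [KP] imply (F). Only uniqueness of the invariant measure needs comment. Condition $\mathbf F_1$ gives $h>0$ such that $\|P_h^x(y,\cdot)-P_h^x(y',\cdot)\|_{TV}<1$ for all $y,y'$. The difference of two distinct invariant laws would be a nonzero multiple of $\eta-\eta'$, with $\eta,\eta'$ mutually singular probability measures. This is impossible, because it gives
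$$1=\|(\eta-\eta')P^x_h\|_{TV}\le\iint\|P_h^x(y,\cdot)-P_h^x(y',\cdot)\|_{TV}\,\eta(dy)\eta'(dy')<1.$$

Besides basic stochastic calculus and weak convergence, we use two textbook facts.

* **(T)** A sequence of càdlàg processes $Z_n$ in Euclidean space is tight if two conditions hold. First, $\sup_{t\le T}|Z_n(t)|$ is tight for each $T$. Second, for each $f\in C_c^\infty$, $f(Z_n)$ is a martingale plus the time integral of a process bounded uniformly in $n$ [EK, Theorems 3.9.1 and 3.9.4].
* **(M)** A càdlàg solution of the martingale problem for $g\mapsto\mathcal Gg(x,\cdot)$, $g\in C_c^\infty$, is a weak solution of the frozen equation. This is the usual equivalence of martingale problems and SDEs with locally bounded characteristics [K2].

### 2.2 Three routine observations

**(a) The generators converge.** For $f,g\in C_c^\infty$, Taylor's formula gives $|\mathcal L^\varepsilon f|\le K\|f\|_{C^2}$ and $|\mathcal G^\varepsilon g|\le K_g$. If $(x_\varepsilon,y_\varepsilon)\to(x,y)$, then
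$$\mathcal G^\varepsilon g(x_\varepsilon,y_\varepsilon)\to\mathcal Gg(x,y),\qquad\text{and}\qquad\mathcal L^\varepsilon f(x_\varepsilon,y_\varepsilon)\to\mathcal Lf(x,y)\ \text{ if }(x,y)\in O.$$
Only the jump terms need checking. Their integrands are $O(|u|^2\wedge1)$ and $O(|z|^2\wedge 1)$. By (1) and (H2), the contribution from outside the annulus with radii $\delta$ and $1/\delta$ is negligible as $\varepsilon\to0$ and then $\delta\to0$. Choose $\delta$ so that the limit measure does not charge the boundary of the annulus. On the annulus the measures converge weakly, and the integrands converge uniformly to a bounded function that is continuous a.e. for the limit measure.

**(b) A Lyapunov function.** Put $q=p\wedge1$, $\alpha=q+\kappa-1>0$ and $V(y)=(1+|y|^2)^{q/2}$. Since $q\le1$, the first two derivatives of $V$ are bounded and $|V(y+v)-V(y)|\le|v|^q$. So the diffusion and jump terms of $\mathcal G^\varepsilon V$ are bounded, by (H1) and (H2). Applying (H1) and (H5) to the drift term, we get $c_1>0$ such that
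$$\mathcal G^\varepsilon V(x,y)\le K-c_1|y|^\alpha.\tag{2}$$

**(c) The slow motion.** The process $\tilde X_\varepsilon$ consists of a bounded drift, a martingale with bracket growing at a bounded rate, and the jumps with $|u|>\rho$. These jumps arrive at a bounded rate, and their sizes are tight by (1). Hence $\sup_{r\le t}|\tilde X_\varepsilon(r)|$ is tight. Using (H0), we also get, for all $t,\tau,\delta>0$,
$$\sup_{r\le t}\mathbf P\big(|X_\varepsilon(r+\varepsilon\tau)-X_\varepsilon(r)|>\delta\big)\to0.\tag{3}$$
The Itô drift of $f(\tilde X_\varepsilon)$ is $\mathcal L^\varepsilon[f(\cdot-\xi_\varepsilon)](X_\varepsilon,Y_\varepsilon)$, which is bounded. By (T), $\tilde X_\varepsilon$ is tight, and therefore so is $X_\varepsilon$. Since $\|f(\cdot-\xi)-f\|_{C^2}\le K_f(|\xi|\wedge1)$, we have
$$f(X_\varepsilon(t))-\int_0^t\mathcal L^\varepsilon f(X_\varepsilon,Y_\varepsilon)\,dr=\text{martingale}+o(1),\tag{4}$$
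where the error tends to $0$ in $L^1$ for each $t$.

### 2.3 The system seen from a random time

Fix $0\le s<t$ and $\mathcal F_s$-measurable probability densities $D_\varepsilon\le2$. Let $\mathbf P'=D_\varepsilon\mathbf P$. This change of measure preserves martingales after time $s$, as well as tightness and convergence in probability. Let $U$ be uniform on $[s,t]$ and independent of everything else, and adjoin it to $\mathcal F_0$.

**Lemma.** *Assume (H0)–(H5) and (F). Under $\mathbf P'$, the pair $(X_\varepsilon(U),Y_\varepsilon(U))$ is tight. If $\Lambda(dx)m_x(dy)$ is a limit of its laws, then $m_x$ is invariant for $P^x$ for $\Lambda$-a.e. $x$.*

*Proof.* Put $x_\varepsilon(\tau)=X_\varepsilon(U+\varepsilon\tau)$ and $y_\varepsilon(\tau)=Y_\varepsilon(U+\varepsilon\tau)$. By Itô's formula,
$$g(y_\varepsilon(\tau))-g(y_\varepsilon(0))-\int_0^\tau\mathcal G^\varepsilon g(x_\varepsilon,y_\varepsilon)\,dr\tag{5}$$
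is a $\mathbf P'$-martingale for $g\in C_c^\infty$, and a local martingale for $g=V$.

*Tightness.* Apply Itô's formula to $V(Y_\varepsilon)$ in the original time scale. After localization, (2) gives
$$c_1\mathbf E\Big[1_{|Y_\varepsilon(0)|\le R}\int_0^t|Y_\varepsilon|^\alpha dr\Big]\le\varepsilon(1+R)+Kt.$$
Since $Y_\varepsilon(0)$ is tight, so is $y_\varepsilon(0)=Y_\varepsilon(U)$. On the event $\{|y_\varepsilon(0)|\le R\}$, the process $V(y_\varepsilon(\tau))+K(T-\tau)$ is a nonnegative supermartingale on $[0,T]$. So it exceeds a level $M$ with probability at most $(1+R+KT)/M$. By (T), $y_\varepsilon$ is tight. Also $x_\varepsilon(0)$ is tight, by (c).

Pass to a subsequence along which $(x_\varepsilon(0),y_\varepsilon)\Rightarrow(x_*,y_*)$. By (3), for every $\tau$ outside a countable set we have, jointly with this convergence,
$$(x_\varepsilon(\tau),y_\varepsilon(\tau))\Rightarrow(x_*,y_*(\tau)).\tag{6}$$

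*The limit solves the frozen equation.* Test the increments of (5) against bounded continuous functions of $x_\varepsilon(0)$ and finitely many earlier values of $y_\varepsilon$, at nonexceptional times. By (a), (6) and bounded convergence, these identities pass to the limit. They extend to all times by right-continuity. Thus
$$g(y_*(\tau))-\int_0^\tau\mathcal Gg(x_*,y_*(r))\,dr$$
is a martingale in the filtration generated by $x_*$ and $y_*$. Countably many $g$ determine the martingale problem, so we may condition on $(x_*,y_*(0))$. By (M) and (F), the conditional law of $y_*(\tau)$ is $P_\tau^{x_*}(y_*(0),\cdot)$.

*The limit is stationary.* The laws of $U$ and $U+\varepsilon\tau$ differ by at most $\varepsilon\tau/(t-s)$ in total variation. Since $U$ is independent of $(X_\varepsilon,Y_\varepsilon)$, the same bound holds for the laws of $(x_\varepsilon(0),y_\varepsilon(0))$ and $(x_\varepsilon(\tau),y_\varepsilon(\tau))$. By (6) and right-continuity, $(x_*,y_*(\tau))$ has the same law $\Lambda(dx)m_x(dy)$ for every $\tau$.

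Consequently, for $\Lambda$-a.e. $x$, we have $m_xP^x_\tau=m_x$ for all rational $\tau$. Right-continuity extends this to all $\tau$. ∎

The lemma also constructs $\pi^x$. The limiting fast coefficients and $\mu$ inherit (H1), (H2) and (H5). So we may take $X_\varepsilon\equiv x$, $D_\varepsilon=1$, $[s,t]=[0,1]$ and $Y_\varepsilon(r)=y(r/\varepsilon)$, where $y$ is the frozen process started at $0$. We find that the measures $\varepsilon\int_0^{1/\varepsilon}P^x_\tau(0,\cdot)\,d\tau$ are tight and have invariant limit points. By (F) they converge. Their limit $\pi^x$ is therefore Borel in $x$, and in the lemma $m_x=\pi^x$ for $\Lambda$-a.e. $x$.

### 2.4 Proof of Theorem 1

Tightness was shown in (c). Let $X_\varepsilon\Rightarrow X$ along a sequence, so that $X(0)=x^0$. Choose times $s_1,\dots,s_j\le s<t$ at which $X$ is a.s. continuous, and a continuous function $\Phi$ with values in $[1,2]$. Put
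$$D_\varepsilon=\frac{\Phi(X_\varepsilon(s_1),\dots,X_\varepsilon(s_j))}{\mathbf E\,\Phi(X_\varepsilon(s_1),\dots,X_\varepsilon(s_j))},$$
and define $D$ from $X$ in the same way. By (4),
$$\mathbf E\big[D_\varepsilon\big(f(X_\varepsilon(t))-f(X_\varepsilon(s))\big)\big]=(t-s)\,\mathbf E'\mathcal L^\varepsilon f(X_\varepsilon(U),Y_\varepsilon(U))+o(1).$$
By the lemma, along a subsequence the $\mathbf P'$-law of $(X_\varepsilon(U),Y_\varepsilon(U))$ tends to $\Lambda(dx)\pi^x(dy)$. This measure is carried by $O$. So by (a), the right side tends to $(t-s)\int Lf\,d\Lambda$.

Since $\Lambda$ is the limit law of $X_\varepsilon(U)$,
$$(t-s)\int h\,d\Lambda=\mathbf E\Big[D\int_s^th(X(r))\,dr\Big]$$
for bounded continuous $h$, and hence for bounded Borel $h$. Taking $h=Lf$ gives
$$\mathbf E\Big[D\Big(f(X(t))-f(X(s))-\int_s^tLf(X(r))\,dr\Big)\Big]=0.$$
The functions $\Phi$ span all bounded continuous functions, and only countably many times were excluded. By right-continuity, $X$ solves the martingale problem. ∎

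## 3. The zero-noise limits

This section is independent of Section 2.

### 3.1 Statements

Fix $\gamma\in(0,1)$ and $T>0$, and write $y^\gamma=|y|^\gamma\operatorname{sgn}y$. Let $(X_\varepsilon,Y_\varepsilon)\in\mathbb R^d\times\mathbb R$ be any weak solution, started at $(x^0,0)$, of
$$
\begin{aligned}
dX_\varepsilon&=\psi(X_\varepsilon,Y_\varepsilon)\,dt+\varepsilon\, b(X_\varepsilon,Y_\varepsilon)\,dB,\\
dY_\varepsilon&=\varphi(X_\varepsilon,Y_\varepsilon)\,Y_\varepsilon^\gamma\,dt+\varepsilon\,\beta(X_\varepsilon,Y_\varepsilon)\,dW.
\end{aligned}
$$
The Brownian motions may be dependent, and $b$ is bounded and measurable. The functions $\psi,\varphi,\beta$ equal $\psi^+,\varphi^+,\beta^+$ for $y\ge0$ and $\psi^-,\varphi^-,\beta^-$ for $y<0$. These six functions are bounded and continuous on $\mathbb R^{d+1}$, and $\inf|\beta^\pm|>0$. Put
$$\lambda_\pm(x)=\left(\frac{2|\varphi^\pm(x,0)|}{(1+\gamma)\,\beta^\pm(x,0)^2}\right)^{1/(1+\gamma)},\qquad w_\pm(x)=\beta^\pm(x,0)^2\,\lambda_\pm(x).$$

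**Theorem 2 (attraction).** *Suppose $\varphi^\pm(x,0)<0$ for all $x$. Let $S\subset C([0,T],\mathbb R^d)$ be the set of solutions of*
$$\dot X=\bar\psi(X),\quad X(0)=x^0,\qquad\text{where }\ \bar\psi(x)=\frac{w_-(x)\psi^+(x,0)+w_+(x)\psi^-(x,0)}{w_+(x)+w_-(x)}.$$
*Then $\operatorname{dist}(X_\varepsilon,S)+\sup_{t\le T}|Y_\varepsilon(t)|\to0$ in probability. In particular, if the solution $X$ is unique, then $(X_\varepsilon,Y_\varepsilon)\to(X,0)$ uniformly on $[0,T]$ in probability.*

**Theorem 3 (repulsion).** *Suppose $\varphi^\pm(x,0)>0$ for all $x$, and that $\psi^\pm,\varphi^\pm$ are locally Lipschitz. Let $(X^\pm,Y^\pm)$ be the solution of the system with $\varepsilon=0$ that satisfies $\pm Y^\pm(t)>0$ for $t>0$. Then the law of $(X_\varepsilon,Y_\varepsilon)$ in $C([0,T],\mathbb R^{d+1})$ converges to*
$$p_+\delta_{(X^+,Y^+)}+p_-\delta_{(X^-,Y^-)},\qquad p_\pm=\frac{\lambda_\pm(x^0)}{\lambda_+(x^0)+\lambda_-(x^0)}.$$

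The two solutions in Theorem 3 exist and are unique. Indeed, the substitution $v=|Y|^{1-\gamma}$ gives the system $\dot X=\psi^\pm$, $\dot v=(1-\gamma)\varphi^\pm$, with coefficients evaluated at $(X,\pm|v|^{1/(1-\gamma)})$. This vector field is bounded and locally Lipschitz, and $\dot v>0$ wherever $v=0$.

### 3.2 Common setup

Let $\Theta_\varepsilon(t)=\int_0^t1_{Y_\varepsilon\ge0}\,dr$. The noise terms tend to $0$ uniformly in probability, and the drifts grow at most linearly. By Gronwall's lemma and Arzelà–Ascoli, $(X_\varepsilon,Y_\varepsilon,\Theta_\varepsilon)$ is tight. It therefore suffices to identify an arbitrary subsequential limit $(X,Y,\Theta)$. By Skorokhod's representation, we may take the convergence to be a.s. uniform.

Put $\theta=\dot\Theta\in[0,1]$. The function $\varphi(x,y)y^\gamma$ is continuous, and the drift of $X_\varepsilon$ is $\psi^+d\Theta_\varepsilon+\psi^-(dt-d\Theta_\varepsilon)$. Passing to the limit in the integral equations gives, for a.e. $t$,
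$$\dot X=\theta\,\psi^+(X,Y)+(1-\theta)\,\psi^-(X,Y),\qquad\dot Y=\varphi(X,Y)Y^\gamma.\tag{7}$$
Moreover, $\theta=1$ where $Y>0$, and $\theta=0$ where $Y<0$.

Set $\ell=\varepsilon^{2/(1+\gamma)}$ and $Z_\varepsilon=Y_\varepsilon/\ell$. Let $u\in C^1(\mathbb R)$ have bounded derivative and be $C^2$ on each closed half-line. Write
$$\mathcal Du=\varphi\,z^\gamma u'(z)+\tfrac12\beta^2u''(z),$$
with $\varphi,\beta$ evaluated at $(X_\varepsilon,Y_\varepsilon)$ and $z=Z_\varepsilon$. Itô's formula applies because $u'$ is locally Lipschitz. The value $u''(0)$ is irrelevant, since $Z_\varepsilon$ spends zero time at $0$ by the occupation formula. We obtain
$$\ell^{1-\gamma}\big(u(Z_\varepsilon(t))-u(Z_\varepsilon(s))\big)=\int_s^t\mathcal Du\,dr+\ell^{(1-\gamma)/2}\int_s^t\beta\,u'(Z_\varepsilon)\,dW.\tag{8}$$
The last term tends to $0$ in $L^2$. By (8) it is a functional of $(X_\varepsilon,Y_\varepsilon)$, so this remains true in the Skorokhod representation.

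### 3.3 Proof of Theorem 2

By (7), $|Y|$ is nonincreasing near each of its zeros. Hence $Y\equiv0$, and it remains to find $\theta$.

For $r\ge0$ let
$$J(r)=\int_r^\infty\exp(r^{1+\gamma}-v^{1+\gamma})\,dv,\qquad\text{so that}\qquad J'(r)=(1+\gamma)r^\gamma J(r)-1.$$
Using $r^\gamma\le v^\gamma$ under the integral gives $0\le(1+\gamma)r^\gamma J(r)\le1$. Thus $-1\le J'\le0$, and $J$ is bounded.

Fix $x\in\mathbb R^d$. Define $u$ by $u(0)=0$ and
$$u'(z)=J(\lambda_\pm(x)|z|)\qquad\text{for }\pm z\ge0.$$
Then $u'$ is bounded and continuous, $|z|^\gamma|u'|\le\lambda_\pm^{-\gamma}$, and $|u''|\le\lambda_\pm$. In particular $|u(z)|\le K|z|^{1-\gamma}$. So the left side of (8) is at most $K\sup|Y_\varepsilon|^{1-\gamma}$ in absolute value, and tends to $0$.

If the coefficients are frozen at $(x,0)$, then $\varphi^\pm=-\frac12(1+\gamma)w_\pm\lambda_\pm^\gamma$. With $r=\lambda_\pm|z|$, the frozen value of $\mathcal Du$ for $\pm z>0$ is therefore
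$$\pm\tfrac12w_\pm(x)\big(J'(r)-(1+\gamma)r^\gamma J(r)\big)=\mp\tfrac12w_\pm(x).$$
The error made by freezing is at most $\Delta(x,X_\varepsilon,Y_\varepsilon)$, where
$$\Delta(x,x',y)=\sum_\pm\Big(\lambda_\pm(x)^{-\gamma}\big|\varphi^\pm(x',y)-\varphi^\pm(x,0)\big|+\lambda_\pm(x)\big|\beta^\pm(x',y)^2-\beta^\pm(x,0)^2\big|\Big).$$
This function is continuous, and $\Delta(x,x,0)=0$. Letting $\varepsilon\to0$ in (8) gives
$$\Big|\int_s^t\big(\theta\,w_+(x)-(1-\theta)\,w_-(x)\big)\,dr\Big|\le2\int_s^t\Delta(x,X(r),0)\,dr.$$
Almost surely this holds for all rational $x,s,t$, and then for all $x,s,t$ by continuity. Take $x=X(s)$, divide by $t-s$, and let $t\downarrow s$. We get
$$\theta\,w_+(X)=(1-\theta)\,w_-(X)\quad\text{a.e.}$$
So (7) reads $\dot X=\bar\psi(X)$. Every limit point is thus carried by $S\times\{0\}$, which proves the theorem. ∎

### 3.4 Proof of Theorem 3

For a ball $\mathcal N$ centred at $(x^0,0)$, let $\zeta_\varepsilon$ be the exit time of $(X_\varepsilon,Y_\varepsilon)$. The drift is bounded on $\mathcal N$ and the noise vanishes. So there is a deterministic $t_{\mathcal N}\in(0,T]$ with $\mathbf P(\zeta_\varepsilon\le t_{\mathcal N})\to0$.

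*The limit leaves the hyperplane at once.* Choose $\mathcal N$ on which $\varphi\ge\varphi_0>0$, and choose $R$ with $\varphi_0R^{1+\gamma}\ge\sup\beta^2$. For $u(z)=(R^2+z^2)^{(1-\gamma)/2}$,
$$\mathcal Du=\frac{1-\gamma}{(R^2+z^2)^{(1+\gamma)/2}}\left[\varphi\,|z|^{1+\gamma}+\frac{\beta^2}2\cdot\frac{R^2-\gamma z^2}{R^2+z^2}\right].$$
On $\mathcal N$, the bracket is at least $(1-\gamma)\beta^2/4$ if $|z|\le R$, and at least $\varphi_0|z|^{1+\gamma}/2$ if $|z|\ge R$. Hence $\mathcal Du\ge c>0$ on $\mathcal N$, with $c$ independent of $\varepsilon$. Since $\ell^{1-\gamma}u(Z_\varepsilon)\to|Y|^{1-\gamma}$, identity (8) gives
$$|Y(t)|^{1-\gamma}\ge ct\qquad(0\le t\le t_{\mathcal N}).$$
By (7), $|Y|$ is nondecreasing near each of its zeros, so $Y$ never returns to $0$. Thus $(X,Y)$ equals $(X^+,Y^+)$ or $(X^-,Y^-)$. Let $q_+$ and $q_-=1-q_+$ be the probabilities of these two events.

*The probabilities.* Take $m_+>\lambda_+(x^0)$ and $0<m_-<\lambda_-(x^0)$, and let
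$$u(z)=\int_0^z\exp(-|m_\pm v|^{1+\gamma})\,dv\qquad\text{for }\pm z\ge0.$$
This function is bounded, with $u(\pm\infty)=\pm J(0)/m_\pm$. On a sufficiently small ball $\mathcal N$,
$$\mathcal Du=z^\gamma u'(z)\big(\varphi-\tfrac12(1+\gamma)\beta^2m_\pm^{1+\gamma}\big)\le0.$$
By (8) and optional stopping, $\mathbf E\,u(Z_\varepsilon(t_{\mathcal N}\wedge\zeta_\varepsilon))\le0$. On the two events above, $Z_\varepsilon(t_{\mathcal N})\to\pm\infty$. So bounded convergence gives $q_+/m_+\le q_-/m_-$.

Letting $m_\pm\to\lambda_\pm(x^0)$, we get $q_+/\lambda_+(x^0)\le q_-/\lambda_-(x^0)$. Exchanging the two sides of the hyperplane gives the reverse inequality. Hence $q_\pm=p_\pm$. ∎

## 4. Why the corrections are necessary

**Loss of Lévy mass.** Condition (1) is not stated in [KP]. It is needed there for tightness and for convergence of the generators, as in Lemma 5.1(b). None of its three terms can be omitted.

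Work in dimension one, with zero initial values, $\xi_\varepsilon=0$, $\rho=1$, $A=-y$ and $\Sigma=1$. Unmentioned coefficients and measures are zero. Let $\omega^\varepsilon=(\delta_\varepsilon+\delta_{-\varepsilon})/(2\varepsilon^2)$. Both $\omega^\varepsilon$ and $\delta_{1/\varepsilon}$ tend vaguely to $0$ off the origin.

* If $c=u$ and $\nu^\varepsilon=\omega^\varepsilon$, then $L=0$, but $X_\varepsilon$ converges to Brownian motion.
* If $c=u$ and $\nu^\varepsilon=\delta_{1/\varepsilon}$, then $X_\varepsilon$ is not tight.
* If $a=\cos y$, $C=z$ and $\mu^\varepsilon=\omega^\varepsilon$, then $\pi^x=N(0,\frac12)$, but $Y_\varepsilon(t)\Rightarrow N(0,1)$ for $t>0$. So $\mathbf EX_\varepsilon(t)\to e^{-1/2}t$, instead of the predicted $e^{-1/4}t$.

**The sliding velocity.** In [KP, Theorem 2.2], the weight of $\psi^\pm$ is proportional to $1/\lambda_\pm$. In Theorem 2 it is proportional to $1/w_\pm$. The two formulas agree when $|\beta^+(x,0)|=|\beta^-(x,0)|$, and in particular whenever $\beta$ is continuous.

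They differ in general. For $\psi^\pm=\pm1$, $\varphi^\pm=-1$, $\beta^+=2$ and $\beta^-=1$, Theorem 2 gives a negative velocity, while the printed formula gives a positive one. As an independent check, the invariant density of the frozen rescaled equation is proportional to $(\beta^\pm)^{-2}\exp(-|\lambda_\pm z|^{1+\gamma})$. Its masses on the two half-lines are proportional to $1/w_\pm$. The factor $(\beta^\pm)^{-2}$ is missing in [KP].

**Uniqueness for the limit ODE.** The proof in [KP] uses that $\bar\psi$ is Lipschitz. The hypotheses there make $\psi^\pm$ locally Lipschitz in $x$, but make $\bar\psi$ only continuous. Under those hypotheses $X_\varepsilon$ need not converge even in law, so the set $S$ in Theorem 2 cannot be replaced by a single solution.

Take $d=1$, $x^0=0$, $b=\beta=1$ and independent $B,W$. For $g\in C_b(\mathbb R)$, let
$$h(x)=\operatorname{sgn}(x)\min(\sqrt{|x|},\tfrac12),\qquad\varphi^\pm=-(1\mp h(x))^{1+\gamma},\qquad\psi^\pm=\pm1+g(y).$$
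Then $\bar\psi=h+g(0)$. Put $e_n(g)=\mathbf EX_{1/n}(1)$. By Girsanov's formula, each $e_n$ is continuous under bounded pointwise convergence of $g$ on $\mathbb R\setminus\{0\}$.

Suppose $e_n(g)$ converged for every $g$ in the Banach space $\{g\in C_b:g(0)=0\}$. Baire's theorem would give a number $e_*$, an index $n_0$ and a ball with centre $g_0$, such that $|e_n-e_*|\le1/8$ on the ball for all $n\ge n_0$. For small $\eta>0$, the ball contains $g_0\pm\eta\min(1,j|y|)$ for every $j$. Letting $j\to\infty$ extends the bound to $g_0\pm\eta$.

However, every solution of $\dot x=h(x)\pm\eta$ started at $0$ satisfies $\pm x(1)\ge1/4$. Theorem 2 and uniform integrability then give both $e_*\ge1/8$ and $e_*\le-1/8$, a contradiction. So for some $g$ the means of $X_{1/n}(1)$ do not converge. By uniform integrability, neither do the laws.
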